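\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cou}[1]{{}^{\top}U(#1)}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}

\title[Recognition of PM-compact graphs]{Disjoint Alternating Circuits and the Recognition of PM-Compact Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is {\em PM-compact} if any two vertices of its perfect matching polytope are adjacent.
Such graphs can be recognized efficiently in the bipartite and near-bipartite cases,
but the general problem was not known to belong even to NP.
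In this paper, we solve it in deterministic polynomial time.
More generally, for each fixed $k$, we decide in polynomial time
whether two perfect matchings of a given graph differ in at least $k$ circuits.
The algorithm rests on a packing and covering theorem:
if there is no such pair, then every perfect matching is determined by a bounded number of its edges.
We reduce this theorem to cubic graphs,
which we cut into small pieces by Kotzig's bridge theorem, phrased in terms of the {\em nonbipartite Dulmage-Mendelsohn decomposition}.
By a separate algebraic argument, we also give a randomized polynomial time algorithm for the companion problem,
the recognition of {\em Birkhoff-von Neumann graphs} and {\em solid bricks}.
\end{abstract}

\maketitle

\section{Introduction}

We prove that PM-compact graphs can be recognized in polynomial time.
The {\em perfect matching polytope} of a graph is the convex hull of the incidence vectors of its perfect matchings,
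and the graph is {\em PM-compact} if this polytope has diameter at most one.
Chv\'atal~\cite{chvatal} showed that two perfect matchings are adjacent on the polytope
exactly when their symmetric difference is one circuit.
Hence, the obstruction to being PM-compact is a pair of disjoint {\em even} circuits
whose deletion leaves a graph with a perfect matching.

The same obstruction with two {\em odd} circuits has its own polyhedral meaning.
A matching covered graph is {\em Birkhoff-von Neumann} if its perfect matching polytope
is described by the degree and nonnegativity constraints.
By Balas~\cite{balas}, this holds exactly when there is no such pair of odd circuits.
The bricks with this property are the {\em solid} bricks~\cite{clm2004}.

Both recognition problems are therefore in co-NP.
Carvalho, Kothari, Wang, and Lin~\cite{ckwl} pointed out that neither is known to be in NP,
and they characterized the graphs that have both properties at once.
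PM-compactness alone has been characterized for bipartite and near-bipartite graphs~\cite{wang}.
The Birkhoff-von Neumann property can be tested for planar graphs,
and the general problem is equivalent to finding a conformal minor isomorphic to the prism; see~\cite{ckwl, lckm}.
To our knowledge, no polynomial time algorithm, deterministic or randomized, has been known for either problem in general graphs.

In this paper, we settle the first problem by a theorem on packing and covering alternating circuits.
Theorem~\ref{thm:main} states that, for each $k$, there is a number $f(k)$ with the following property.
In any graph, either some perfect matching has $k$ disjoint alternating circuits,
or every perfect matching has a set of at most $f(k)$ edges that meets all of its alternating circuits.
In the latter case there are only polynomially many perfect matchings, and we can inspect them all.
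For bipartite graphs, alternating circuits are the directed circuits of a digraph,
and the statement follows from the theorem of Reed, Robertson, Seymour, and Thomas~\cite{rrst}.
That translation needs the two color classes.

We phrase one part of our proof in terms of a decomposition from Kita~\cite{kita}.
The nonbipartite Dulmage-Mendelsohn decomposition orders an arbitrary graph
in the way that a topological order arranges an acyclic digraph,
with factor-critical subgraphs in the role of the second color class.
We apply it to a part of a cubic graph that has a unique perfect matching, and repeatedly remove a maximal element.
One step of this sweep amounts to Kotzig's bridge theorem~\cite{kotzig}.
Our observation is that the boundary never grows during the sweep, so that the part falls into small pieces with few edges between them.
The other main tool is the theorem of Esperet, Kardo\v{s}, King, Kr\'al', and Norine~\cite{ekkkn}
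that bridgeless cubic graphs have exponentially many perfect matchings.
It forces many of the pieces to contain alternating circuits simultaneously.

For the second problem, we obtain a randomized polynomial time algorithm with one-sided error (Theorem~\ref{thm:bvn}).
This part does not use the decomposition.
It applies the method of counting modulo a power of two, due to Bj\"orklund and Husfeldt~\cite{bh} and Hirai and Namba~\cite{hn}.
We do not know how to remove the randomness.

The sections are arranged as follows.
Section~\ref{sec:notation} fixes the terminology.
Section~\ref{sec:dm} recalls the decomposition and carries out the sweep.
Section~\ref{sec:union} shows how cubic graphs arise from alternating circuits,
and Section~\ref{sec:short} finds a short conformal circuit in any graph with many perfect matchings.
We treat cubic graphs in Section~\ref{sec:cubic} and general graphs in Section~\ref{sec:general}.
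The two algorithms are given in Section~\ref{sec:alg}.

\section{Notation} \label{sec:notation}

\subsection{General Definitions}
Graphs are finite and have no loops.
Parallel edges are permitted, and two of them form a circuit.
Subgraphs are {\em disjoint} if they share no vertex.
Let $G$ be a graph, and let $X\subseteq V(G)$.
We write $N_G(X)$ for the set of vertices outside $X$ that have a neighbor in $X$,
and $d(X)$ for the number of edges of $G$ with exactly one end in $X$.
Symmetric difference is denoted by $\sd$.

\subsection{Matchings}
A graph with a perfect matching is {\em factorizable}; this includes the empty graph.
A graph is {\em factor-critical} if deleting any one vertex makes it factorizable.
A connected graph is {\em matching covered} if it has an edge and each edge lies in a perfect matching.
The number of perfect matchings of $G$ is denoted by $\Phi(G)$.
We call $X\subseteq V(G)$ {\em rigid} if $\Phi(G[X]) = 1$.

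\subsection{Alternating Circuits and Forcing Sets}
Let $M$ be a perfect matching of $G$.
A circuit is {\em $M$-alternating} if every second edge of it is in $M$.
A circuit $C$ is {\em conformal} if it is even and $G - V(C)$ is factorizable;
equivalently, it is alternating for some perfect matching.

We denote by $c(G)$ the largest number of circuits in $M\sd M'$, over all perfect matchings $M$ and $M'$.
This is also the largest number of disjoint even circuits whose deletion leaves a factorizable graph.
Thus, a factorizable graph is PM-compact if and only if $c(G)\le 1$.

A set $F\subseteq M$ is a {\em forcing set} of $M$ if no other perfect matching contains $F$.
Equivalently, every $M$-alternating circuit has an edge in $F$.

\subsection{Cubic Graphs}
A {\em bisubdivision} of a graph is obtained by replacing each edge with a path of odd length, possibly one.
These paths are its {\em threads}.
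A perfect matching of a bisubdivision meets each thread in one of two patterns.
This gives a bijection with the perfect matchings of the original graph, which preserves both $\Phi$ and $c$.

Throughout the paper, let $\delta := 1/7312$.

\begin{theorem}[Esperet et al.~\cite{ekkkn}] \label{thm:exp}
Every bridgeless cubic graph $G$ on $n$ vertices satisfies $\Phi(G)\ge 2^{n/3656} = 2^{2\delta n}$.
\end{theorem}

\section{Dulmage-Mendelsohn Order and Rigid Sets} \label{sec:dm}

\subsection{The Order}
Let $J$ be a factorizable graph.
Two vertices are {\em factor-connected} if they are joined by a path each of whose edges lies in a perfect matching.
Write $u\sim v$ if $u = v$, or if $u$ and $v$ are factor-connected and $J-u-v$ is not factorizable.
This is an equivalence relation, and we denote the family of its classes by $\mathcal{P}(J)$.
The decomposition of~\cite{kita} assigns to each $S\in\mathcal{P}(J)$ a set $\cou{S}\subseteq V(J)\setminus S$.
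We need the following two properties.

\begin{theorem}[Kita~\cite{kita}] \label{thm:dm}
Let $J$ be a factorizable graph.
\begin{enumerate}
\item For each $S\in\mathcal{P}(J)$, the graph $J[\cou{S}]$ has $|S|$ connected components, all factor-critical.
\item Write $S\preceq^{\circ} S'$ if $S = S'$ or $N_J(\cou{S})\cap S'\neq\emptyset$.
The transitive closure of $\preceq^{\circ}$ is a partial order on $\mathcal{P}(J)$.
\end{enumerate}
\end{theorem}

\subsection{Sweeping a Rigid Set}
In this subsection, let $G$ be a bridgeless cubic graph.
We first describe one step of the sweep.

\begin{lemma} \label{lem:step}
Let $X$ be a nonempty rigid set, and let $R$ be the perfect matching of $G[X]$.
Then, there exist $ab\in R$ and a partition of $X\setminus\{a,b\}$ into possibly empty sets $X_1$ and $X_2$
such that no edge joins $X_1$ and $X_2$, and $d(X_i)\le d(X)$ for $i = 1,2$.
\end{lemma}

\begin{proof}
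Let $J := G[X]$.
Distinct vertices of $J$ are factor-connected only if they are joined by an edge of $R$,
and so every member of $\mathcal{P}(J)$ is a singleton.
Let $\{a\}$ be maximal in the order of Theorem~\ref{thm:dm}, and let $K := \cou{\{a\}}$.
Then, $J[K]$ is factor-critical and $N_J(K)\subseteq\{a\}$.
As $|K|$ is odd, $R$ has an edge $ab$ with $b\in K$.
Any other edge between $a$ and $K$ would give a second perfect matching of $J$, by factor-criticality.
Hence, $ab$ is the only edge between $K$ and $K' := X\setminus K$, and
\[
d(K) + d(K') = d(X) + 2 .
\]
Both $K$ and $K'$ have odd size.
Since $G$ is cubic, $d(K)$ and $d(K')$ are odd, and since $G$ is bridgeless, both are at least three.
Therefore, both are at most $d(X) - 1$.

Let $X_1 := K\setminus\{b\}$ and $X_2 := K'\setminus\{a\}$.
Removing $b$ from $K$ removes $ab$ from the boundary and adds at most two edges to it.
Thus, $d(X_1)\le d(K) + 1\le d(X)$. The same argument applies to $X_2$.
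\end{proof}

Repeating Lemma~\ref{lem:step} cuts a rigid set into small pieces.

\begin{lemma} \label{lem:pieces}
Let $X$ be a rigid set, and let $h\ge 0$ be an integer.
Then, $X$ can be partitioned into at most $2^h$ rigid sets $W$, each satisfying
\[
|W|\le\max\{12, (3/4)^h|X|\} \quad\mbox{and}\quad d(W)\le 2^h d(X).
\]
\end{lemma}

\begin{proof}
It suffices to split any rigid set $W$ with $|W| > 12$ into two rigid sets,
each with at most $3|W|/4$ vertices and at most $2d(W)$ boundary edges.
Let $R$ be the perfect matching of $G[W]$.
The vertex set of any subset of $R$ is rigid, and the two sets given by Lemma~\ref{lem:step} have this form.

Starting from $W$, apply Lemma~\ref{lem:step} and keep the larger of the two sets.
Continue until the current set $W'$ first satisfies $|W'|\le 2|W|/3$.
Then, $d(W')\le d(W)$.
A step replaces a set of size $p$ with one of size at least $p/2 - 1$, and so $|W'| > |W|/3 - 1\ge |W|/4$.
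The set $W\setminus W'$ is also the vertex set of a subset of $R$,
and $d(W\setminus W')\le d(W) + d(W')\le 2d(W)$.
Hence, $W'$ and $W\setminus W'$ are as required.
\end{proof}

\section{Unions of Alternating Circuits} \label{sec:union}

The next lemma is our link between general graphs and cubic graphs.

\begin{lemma} \label{lem:union}
Let $M$ be a perfect matching of a graph $G$.
Let $\mathcal{D}$ be a set of $M$-alternating circuits, no three of which share a vertex,
and let $H$ be a connected component of their union.
Then, $H$ is either a circuit or a bisubdivision of a bridgeless cubic graph $H^{\circ}$ with $c(H^{\circ})\le c(G)$.
\end{lemma}

\begin{proof}
Every member of $\mathcal{D}$ through a vertex $v$ uses the edge of $M$ at $v$.
Hence, $v$ has degree two or three in $H$.
If the degree is two, then the two edges at $v$ lie in the same members of $\mathcal{D}$.
If the degree is three, then the edge of $M$ lies in two members,
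and each of the other two edges lies in a different one of these members and in no other.

Assume that $H$ is not a circuit, and cut $H$ at its vertices of degree three.
Each resulting piece is alternating, and all of its edges lie in the same members of $\mathcal{D}$.
If there are two such members, then both end edges of the piece are in $M$.
If there is one, then neither is in $M$.
Thus, each piece has odd length.
Its ends are distinct, because no two edges at a vertex of degree three lie in the same set of members.
Therefore, $H$ is a bisubdivision of a cubic graph $H^{\circ}$,
which is bridgeless because each of its edges lies on a circuit.

Finally, every perfect matching of $H$ extends to one of $G$ by the edges of $M$ outside $H$.
Hence, $c(H^{\circ}) = c(H)\le c(G)$.
\end{proof}

\section{Short Conformal Circuits} \label{sec:short}

We now show that a graph has only boundedly many perfect matchings
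if each of its conformal circuits uses a fixed fraction of the edges.

\begin{definition}
A {\em cell} of $G$ is a nonempty set that consists of all perfect matchings $M$ with $M\cap F = F'$,
for some $F'\subseteq F\subseteq E(G)$.
An edge is {\em free} in a cell if it belongs to some, but not all, of its members.
\end{definition}

If a perfect matching is contained in the union of some members of a cell, then it is itself a member of that cell.

\begin{lemma} \label{lem:short}
For each $\varepsilon > 0$, there is an integer $g(\varepsilon)$ with the following property.
If every conformal circuit of a graph $G$ has at least $\varepsilon|E(G)|$ edges, then $\Phi(G)\le g(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\ell := \varepsilon|E(G)|$. Define $g_0 := 1$ and, for $j\ge 1$,
\[
b_j := \lceil (1 + \log_2 g_{j-1})/\delta\rceil, \qquad g_j := 3^{4b_j} g_{j-1}.
\]
We prove by induction on $j$ that a cell with at most $j\delta\ell$ free edges has at most $g_j$ members.
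The lemma then follows with $j = \lceil 1/(\delta\varepsilon)\rceil$.
The case $j = 0$ is clear.

Let $j\ge 1$, and let $\mathcal{F}$ be a cell with at most $j\delta\ell$ free edges and at least two members.
By switching one circuit in the symmetric difference of two members,
we obtain $M_1, M_2\in\mathcal{F}$ such that $M_1\sd M_2$ is a single circuit $C$.
This circuit has at least $\ell$ edges, all of them free.
The induction hypothesis therefore gives the following.
\begin{itemize}
\item[($*$)] If a set of members of $\mathcal{F}$ agree on some $\delta|E(C)|$ or more edges of $C$,
then this set has size at most $g_{j-1}$.
\end{itemize}
Call a vertex of $C$ a {\em break} of $M\in\mathcal{F}$ if its edge in $M$ is not an edge of $C$.

We first show that each $M\in\mathcal{F}$ has at most $b_j$ breaks.
Suppose that $M$ has $r\ge 1$ breaks.
Apply Lemma~\ref{lem:union} to the set of circuits of $M\sd M_1$ and $M\sd M_2$.
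Their union contains $C$, and its vertices of degree three are exactly the breaks.
Thus, the component $H$ containing $C$ is a bisubdivision of a bridgeless cubic graph on $r$ vertices,
and $C$ consists of $r$ threads.
By Theorem~\ref{thm:exp}, $H$ has at least $2^{2\delta r}$ perfect matchings.
Completed by the edges of $M$ outside $H$, they are members of $\mathcal{F}$.
The $\lceil\delta r\rceil$ longest threads of $C$ contain at least $\delta|E(C)|$ edges,
and each thread has two patterns.
Hence, at least $2^{2\delta r - \lceil\delta r\rceil}\ge 2^{\delta r - 1}$ members agree on these threads.
By ($*$), we have $2^{\delta r - 1}\le g_{j-1}$, and so $r\le b_j$.

Next, split $C$ into at most $4b_j$ edge-disjoint paths,
each of which is a single edge or has at most $|E(C)|/(2b_j)$ edges.
For this, use single edges if $|E(C)|\le 4b_j$, and $4b_j$ paths of nearly equal lengths otherwise.
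For $M\in\mathcal{F}$, give a path the label $0$ if one of its internal vertices is a break of $M$.
On any other path, $M$ agrees with $M_1$ or with $M_2$, and we give it the label $1$ or $2$ accordingly.
At most $b_j$ paths have the label $0$, and together they contain at most $|E(C)|/2$ edges.
Hence, members with the same labeling agree on at least half of $E(C)$.
There are at most $3^{4b_j}$ labelings, and ($*$) yields $|\mathcal{F}|\le 3^{4b_j}g_{j-1} = g_j$.
\end{proof}

\section{Disjoint Alternating Circuits in Cubic Graphs} \label{sec:cubic}

Lemma~\ref{lem:short} provides a large rigid set, to which Lemma~\ref{lem:pieces} can be applied.
This gives the cubic case of our result.

\begin{theorem} \label{thm:cubic}
For each integer $k\ge 1$, there is a positive integer $s(k)$ such that
every bridgeless cubic graph $G$ with $c(G) < k$ has at most $s(k)$ vertices.
\end{theorem}

\begin{proof}
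Choose an integer $h\ge 0$ with $\frac{3}{2}k(3/4)^h\le\delta/2$.
Let $\varepsilon := \delta/(12k\cdot 4^h)$ and $g := g(2\varepsilon/3)$.
These numbers depend only on $k$. Let $n := |V(G)|$.

Take a maximal collection of disjoint even circuits, each with fewer than $\varepsilon n$ edges,
whose deletion leaves a factorizable graph $G'$.
The collection may be empty, and it has fewer than $k$ members.
By maximality, every conformal circuit of $G'$ has at least $\varepsilon n\ge (2\varepsilon/3)|E(G')|$ edges.
Lemma~\ref{lem:short} gives $\Phi(G')\le g$.
Fix a perfect matching $R$ of $G'$.
For each other perfect matching of $G'$, choose an edge of $R$ that it does not contain, and delete the ends of this edge.
The remaining vertices form a rigid set $X$, and $Z := V(G)\setminus X$ satisfies
\[
|Z|\le k\varepsilon n + 2g, \qquad d(X)\le 3|Z|.
\]

Let $W_1,\ldots,W_q$ be the partition of $X$ given by Lemma~\ref{lem:pieces},
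and let $F$ be the set of edges that lie in none of the graphs $G[W_i]$.
Then,
\[
|F|\le 3|Z| + 4^h d(X)\le 6\cdot 4^h|Z|\le \delta n/2 + 12\cdot 4^h g .
\]

Fix $F'\subseteq F$, and suppose that some perfect matching $M$ satisfies $M\cap F = F'$.
All such perfect matchings are obtained by choosing, independently for each $i$,
a perfect matching of the graph induced by the vertices of $W_i$ not covered by $F'$.
Fewer than $k$ indices $i$ admit two or more choices;
otherwise, two perfect matchings of $G$ would differ in at least $k$ circuits.
Each index admits at most $2^{3|W_i|/2}$ choices.
Summing over $F'$ and using Theorem~\ref{thm:exp}, we obtain
\[
2\delta n\le\log_2\Phi(G)\le |F| + \tfrac{3}{2}k\left(12 + (3/4)^h n\right)\le\delta n + 12\cdot 4^h g + 18k .
\]
Therefore, $n\le (12\cdot 4^h g + 18k)/\delta$.
\end{proof}

\section{Packing and Covering in General Graphs} \label{sec:general}

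In this section, let $G$ be a factorizable graph with $c(G) < k$, and let $M$ be any perfect matching of $G$.
Let $\mathcal{C}$ be the set of $M$-alternating circuits, and let
\[
s := s(k), \qquad t := k\cdot 4^s, \qquad T := 2st^3 .
\]
We first bound the intersections between members of $\mathcal{C}$ (Lemma~\ref{lem:pair}).
We then find a fractional cover of $\mathcal{C}$ (Lemma~\ref{lem:frac}) and round it (Lemma~\ref{lem:round}).
The last two steps follow the scheme of Alon's proof for piercing $d$-intervals~\cite{alon}.

A {\em branch vertex} of distinct $D, D'\in\mathcal{C}$ is a vertex of degree three in $D\cup D'$.

\begin{lemma} \label{lem:pair}
\leavevmode
\begin{enumerate}
\item Distinct $D, D'\in\mathcal{C}$ have at most $s$ branch vertices, and $D\cap D'$ consists of at most $s/2$ paths.
\item Among any $t$ distinct members of $\mathcal{C}$, some three share a vertex.
\end{enumerate}
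\end{lemma}

\begin{proof}
For (1), assume that $D$ and $D'$ share a vertex.
Then, $D\cup D'$ is connected, and Lemma~\ref{lem:union} and Theorem~\ref{thm:cubic} bound the number of branch vertices.
Each component of $D\cap D'$ is a path that contains an edge of $M$, and its two ends are branch vertices.
This proves (1).

Suppose that (2) fails for some $t$ circuits.
By the same two statements, each component of their union is a circuit
or a bisubdivision of a cubic graph with at most $3s/2$ edges.
It thus contains at most $4^s$ circuits.
Hence, there are at least $k$ components.
Taking one of the given circuits from each, we obtain $k$ disjoint $M$-alternating circuits, contrary to $c(G) < k$.
\end{proof}

For $y\colon V(G)\to\mathbb{R}$ and a subgraph $D$, let $y(D) := \sum_{v\in V(D)} y(v)$.

\begin{lemma} \label{lem:frac}
There is a function $y\colon V(G)\to\mathbb{R}_{\ge 0}$ with $y(G)\le T$ and $y(D)\ge 1$ for every $D\in\mathcal{C}$.
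\end{lemma}

\begin{proof}
Let $\tau$ be the minimum of $y(G)$ under the other conditions, and suppose $\tau > T$.
By linear programming duality, there is a probability distribution on $\mathcal{C}$
under which each vertex lies on the chosen circuit with probability at most $1/\tau$.
Draw $D_1,\ldots,D_t$ independently from this distribution.

For $i\neq j$, we have $D_i = D_j$ with probability at most $1/\tau$,
because $D_j$ must then contain a specified vertex of $D_i$.
For distinct $i, j, l$, Lemma~\ref{lem:pair}(1) shows that, with probability at most $s/\tau$,
the circuits $D_i$ and $D_j$ are distinct and $D_l$ contains one of their branch vertices.
Since $(t^2 + st^3)/\tau < 1$, there is an outcome in which none of these events occurs.

In this outcome, the $t$ circuits are distinct, and so three of them share a vertex by Lemma~\ref{lem:pair}(2).
Each component of the intersection of these three circuits is a path. Let $v$ be an end of such a path.
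The three circuits use the same edge of $M$ at $v$, but their other edges at $v$ are not all equal.
Thus, $v$ is a branch vertex of two of them and lies on the third.
This contradicts the choice of the outcome.
\end{proof}

\begin{lemma} \label{lem:round}
Let $p := 2T + 1$. There is a set of at most $p(Tps + 1)$ vertices that meets every member of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $y$ be given by Lemma~\ref{lem:frac}, and let $\gamma := 1/(ps)$.
For $D\in\mathcal{C}$, define $Z(D)\subseteq V(D)$ as follows.
Select one vertex of $D$, and walk once around $D$ from it.
Select the current vertex whenever the weight collected since the last selected vertex, including the current one, reaches $\gamma$.
Then, $|Z(D)|\le T/\gamma + 1$, and every subpath of $D$ that avoids $Z(D)$ has weight less than $\gamma$.

Choose $D_1, D_2,\ldots\in\mathcal{C}$, for as long as possible,
so that $D_j$ avoids $Z(D_1)\cup\cdots\cup Z(D_{j-1})$.
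For $i < j$, the circuits $D_i$ and $D_j$ are distinct.
By Lemma~\ref{lem:pair}(1), their intersection consists of at most $s/2$ subpaths of $D_i$, all avoiding $Z(D_i)$.
Hence, $y(D_i\cap D_j)\le s\gamma/2 = 1/(2p)$.
For $j\le p$, the vertices of $D_j$ outside the earlier circuits therefore have weight at least $1/2$.
If $D_p$ existed, we would have $y(G)\ge p/2 > T$.
Thus, the process stops with fewer than $p$ circuits, and the union of the sets $Z(D_j)$ is the required set.
\end{proof}

The edges of $M$ that cover the vertices from Lemma~\ref{lem:round} form a forcing set of $M$.
We have thus proved our main theorem, with $f(k) := p(Tps+1)$.

\begin{theorem} \label{thm:main}
For each integer $k\ge 1$, there is an integer $f(k)$ such that every factorizable graph satisfies at least one of the following:
\begin{enumerate}
\item some perfect matching has $k$ disjoint alternating circuits;
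\item every perfect matching has a forcing set of at most $f(k)$ edges.
\end{enumerate}
\end{theorem}

Distinct perfect matchings cannot share a forcing set, which gives the next bound.

\begin{corollary} \label{cor:count}
If a factorizable graph $G$ has $m$ edges and $c(G) < k$, then $\Phi(G)\le (m+1)^{f(k)}$.
In particular, PM-compact graphs have polynomially many perfect matchings.
\end{corollary}

\section{Computational Properties} \label{sec:alg}

\subsection{PM-Compact Graphs}
We now turn Corollary~\ref{cor:count} into an algorithm.

\begin{theorem} \label{thm:alg}
For each fixed $k\ge 1$, there is a deterministic polynomial time algorithm that, given a factorizable graph $G$,
either finds two perfect matchings differing in at least $k$ circuits,
or certifies $c(G) < k$ by listing all perfect matchings of $G$.
In particular, PM-compact graphs can be recognized in polynomial time.
\end{theorem}

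\begin{proof}
Let $E(G) = \{e_1,\ldots,e_m\}$.
Consider the rooted tree whose nodes at depth $i$ are the cells defined with $F = \{e_1,\ldots,e_i\}$.
Its leaves correspond to the perfect matchings of $G$.
The children of a node are found by two runs of a perfect matching algorithm~\cite{edmonds}.
Hence, depth-first search lists the leaves with polynomial time between consecutive ones.
Compare each new perfect matching with all earlier ones, and stop if some pair differs in at least $k$ circuits.
If the search ends without finding such a pair, then $c(G) < k$.

Consider a moment at which no two listed perfect matchings differ in $k$ or more circuits.
The listed leaves form an initial segment of the depth-first order, and so they are a union of at most $m+1$ entire cells.
Each of these cells is the set of all perfect matchings of a spanning subgraph $H$ of $G$, namely the union of its members.
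We have $c(H) < k$, and Corollary~\ref{cor:count} applies to $H$.
Therefore, the algorithm lists at most $(m+1)^{f(k)+1} + 1$ perfect matchings.
The last statement is the case $k = 2$.
\end{proof}

\begin{remark}
The value of $f(k)$ given by our proof is very large, even for $k = 2$.
It enters only the analysis; the algorithm does not need to know it.
\end{remark}

\subsection{Birkhoff-von Neumann Graphs}
An {\em odd conformal bicycle} is a pair of disjoint odd circuits whose deletion leaves a factorizable graph.
For a symmetric matrix $A$ of even order, the {\em hafnian} $\haf A$ is the sum of $\prod_{\{u,v\}\in P}A_{uv}$
over all partitions $P$ of the index set into pairs.

\begin{theorem}[Hirai and Namba~\cite{hn}] \label{thm:haf}
Fix an integer $j\ge 1$.
Let $A$ be a symmetric matrix of even order $n$, with zero diagonal, whose entries are polynomials in $\mathbb{Z}[x]$ of degree at most $L$.
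Then, $\haf A$ can be computed modulo $2^j$ in time polynomial in $n$ and $L$.
\end{theorem}

The same holds for the permanent of $A$, because
$\per A = \haf\left(\begin{smallmatrix}0 & A\\ A & 0\end{smallmatrix}\right)$.

\begin{theorem} \label{thm:bvn}
There is a randomized polynomial time algorithm that, given a graph,
reports an odd conformal bicycle to exist with probability at least $1/2$ if there is one, and never does so otherwise.
Consequently, the recognition of Birkhoff-von Neumann graphs and of solid bricks is in co-RP.
\end{theorem}

\begin{proof}
We can assume that the graph $G$ is simple, has even order, and has $m\ge 1$ edges.
Choose $w(e)\in\{1,\ldots,4m\}$ uniformly and independently for each edge $e$.
Let $A_{uv} := x^{w(uv)}$ if $uv\in E(G)$, and $A_{uv} := 0$ otherwise.

Let $\mathcal{S}$ be the set of spanning subgraphs whose components are single edges or circuits.
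For $S\in\mathcal{S}$, let $\kappa(S)$ be its number of circuits.
Let $w(S)$ be its total weight, in which an edge of a circuit has coefficient one and a single edge has coefficient two.
Each circuit has two orientations, and so
\[
\per A = \sum_{S\in\mathcal{S}} 2^{\kappa(S)}x^{w(S)} .
\]
By superposing an ordered pair of perfect matchings,
we see that $(\haf A)^2$ is the same sum restricted to those $S$ with no odd circuit.
As $G$ has even order, any other $S$ has at least two odd circuits. Hence,
\[
\per A - (\haf A)^2\equiv 4\sum_{S\in\mathcal{B}} x^{w(S)} \pmod 8,
\]
where $\mathcal{B}$ consists of the members of $\mathcal{S}$ with exactly two circuits, both odd.
The set $\mathcal{B}$ is nonempty if and only if $G$ has an odd conformal bicycle.
The algorithm computes the left side by Theorem~\ref{thm:haf} and answers yes if it is nonzero modulo $8$.

It remains to bound the error when $\mathcal{B}\neq\emptyset$.
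We use the isolation argument of Mulmuley, Vazirani, and Vazirani~\cite{mvv}.
Fix an edge $e$ and the weights of all other edges.
As a function of $w(e)$, the value $\min_{S\in\mathcal{B}}w(S)$ is the minimum of at most three linear functions,
with slopes $0$, $1$, and $2$.
Two minimizers can have different coefficients at $e$ only at the at most two points where the slope changes.
This has probability at most $1/(2m)$.
Distinct members of $\mathcal{B}$ have different coefficients at some edge,
and so the minimizer is unique with probability at least $1/2$.
In that case, the right side is nonzero modulo $8$.

The last statement follows from the characterizations in~\cite{balas, clm2004} quoted in the introduction.
\end{proof}

Whether Birkhoff-von Neumann graphs can be recognized in deterministic polynomial time is not settled by our results.

\end{document}
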